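\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\calC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\intr}{\int_{\R^2}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Short proofs of well/ill-posedness for $\alpha$-SQG]{Short proofs of well/ill-posedness for the generalized surface quasi-geostrophic equations in H\"older spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Jung, and Kim showed that the inviscid $\alpha$-SQG equations, $0<\alpha<1$, are locally well-posed in $\calC^{0,\beta}(\R^2)$ for $\beta>\alpha$ and strongly ill-posed in $\calC^{0,\alpha}(\R^2)$. We give short, elementary proofs of both results. A single pointwise inequality for the Biot--Savart kernel yields the Lipschitz bound on the velocity, existence by contraction, uniqueness, and stability in $\dot H^{\alpha-1}$ and in the little H\"older space. Norm inflation and nonexistence follow from the motion of one particle on a symmetry axis, together with conservation of area.
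\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Fix $\alpha\in(0,1)$. This paper concerns the Cauchy problem for the inviscid $\alpha$-surface quasi-geostrophic ($\alpha$-SQG) equations
\begin{equation}\label{main_eq}
\pa_t\theta+u\cdot\nabla\theta=0,\qquad u=K\star\theta,\qquad \theta(0,\cdot)=\theta_0
\end{equation}
on $\R^2$, where
\[
K(x)=\frac{(-x_2,x_1)}{|x|^{2+\alpha}}.
\]
Up to a positive constant, which a change of the unit of time removes, $u=(\pa_{x_2},-\pa_{x_1})(-\Delta)^{-1+\frac\alpha2}\theta$. The family joins the Euler equation ($\alpha=0$) to the SQG equation ($\alpha=1$). By a \emph{$\calC^{0,\beta}$ solution on $[0,T]$} we mean a distributional solution in $L^\infty(0,T;L^1\cap\calC^{0,\beta})$. Integrability is included so that $K\star\theta$ is defined.

Smooth data give unique smooth solutions for a short time; see for instance \cite{CCW11}. In borderline spaces, strong ill-posedness was proved for Euler in \cite{BL15,EJ17} and for SQG in \cite{CM22,JK24}. Choi, Jung, and Kim \cite{CJK25} located the threshold for \eqref{main_eq} in the H\"older scale at $\beta=\alpha$. Two later works are especially close to ours. Jeon and Zlato\v{s} \cite{JZ25} obtained existence and uniqueness under a condition slightly weaker than $\theta_0\in\calC^{0,\beta}$, $\beta>\alpha$, using regularized velocities and layer cake representations. In, Kim, Kim, and Lee \cite{IKKL26} proved uniqueness in $\calC^{0,\alpha}$ and in somewhat larger spaces by comparing flow maps in $L^\infty$. Our aim is to prove the two theorems of \cite{CJK25}, including their stability assertions, by shorter arguments.

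The first theorem is the well-posedness result \cite[Theorem 1.1]{CJK25}.

\begin{theorem}[Well-posedness in $\calC^{0,\beta}(\R^2)$]\label{thm_main}
Let $\alpha<\beta\le1$ and $\theta_0\in L^1\cap\calC^{0,\beta}$.
\begin{enumerate}
\item[(i)] There is a unique $\calC^{0,\beta}$ solution of \eqref{main_eq} on $[0,T]$, where $T=c(\alpha,\beta)/\|\theta_0\|_{\calC^{0,\beta}}$. It satisfies $\|\theta(t)\|_{\calC^{0,\beta}}\le2\|\theta_0\|_{\calC^{0,\beta}}$ and belongs to $\calC([0,T];L^1\cap\calC^{0,\gamma})$ for all $0<\gamma<\beta$.
\item[(ii)] If $\theta_1,\theta_2$ are $\calC^{0,\beta}$ solutions on any interval $[0,T]$, with data $\theta_{1,0},\theta_{2,0}$ and with $\calC^{0,\beta}$ norms at most $N$, then
\[
\sup_{0\le t\le T}\|(\theta_1-\theta_2)(t)\|_{\dot H^{\alpha-1}}\le C\|\theta_{1,0}-\theta_{2,0}\|_{\dot H^{\alpha-1}},\qquad C=C(\alpha,\beta,N,T).
\]
\item[(iii)] Let $\theta$ be a $\calC^{0,\beta}$ solution on any interval $[0,T]$, with $\theta_0$ in the little H\"older space $c^{0,\beta}$. Then $\theta\in\calC([0,T];L^1\cap c^{0,\beta})$. If $\theta_0^n\to\theta_0$ in $\calC^{0,\beta}$ and $\sup_n\|\theta^n_0\|_{L^1}<\infty$, then for large $n$ the solutions $\theta^n$ exist on $[0,T]$, and
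\[
\sup_{0\le t\le T}\|(\theta^n-\theta)(t)\|_{\calC^{0,\beta}}\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk_statement}
The bound on $\|\theta_0^n\|_{L^1}$ is automatic for data supported in a fixed compact set, so (iii) contains the stability with compact supports of \cite{CJK25}. Our wording corrects the arXiv version of that paper in two places. The constant in (ii) is announced there but left out of the display. Also, the solution is said there to lie in $\calC([0,T);\calC^{0,\beta})$ for all data. For the norm topology this holds when $\theta_0\in c^{0,\beta}$, by (iii), but it is false in general; see Remark \ref{rmk_cusp}. Related discontinuity results appear in \cite{MY18,MVY26}.
\end{remark}

The proof rests on Lemma \ref{key_lem}: if a H\"older function is rearranged by a measure-preserving map $\Psi$, then its velocity changes in $L^p$ by at most a multiple of $\|\Psi-\id\|_{L^p}$. Taking $\Psi$ to be a translation shows that the velocity is Lipschitz. The case $p=\infty$ makes the natural iteration for \eqref{main_eq} a contraction, and the case $p=2$ gives (ii). No regularized equation, compactness argument, fractional Leibniz rule, or modulated energy is needed.

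Comparing flow maps is a classical method \cite{MP94}, and the link between their $L^2$ distance and negative Sobolev norms is familiar from \cite{L06}. The cancellation obtained by subtracting $\theta(x)$ under the integral is used in \cite{CJK25,JZ25}. A rearrangement estimate in $L^\infty$ is a main tool of \cite{IKKL26}. What we add is the pointwise bound \eqref{pointwise}, which treats all $p$ at once, and the deduction of the whole theorem from it.

The second theorem is \cite[Theorem 1.2]{CJK25}. It shows that $\beta=\alpha$ cannot be allowed above.

\begin{theorem}[Ill-posedness in $\calC^{0,\alpha}(\R^2)$]\label{thm_inf}
Given $\e,\delta,M>0$, there is $\theta_0\in\calC_c^\infty(\R^2)$ with $\|\theta_0\|_{\calC^{0,\alpha}}<\e$ whose smooth solution either blows up at a time $t^*\in(0,\delta)$, or exists on $[0,\delta]$ and satisfies
\[
\sup_{0\le t\le\delta}\|\theta(t)\|_{\calC^{0,\alpha}}>M.
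\]
\end{theorem}

As in \cite{BL15,EJ17,JK24,CJK25}, we use data that are odd in both variables. We also borrow from \cite{EJ17,JK24,CJK25} the observation that the part of the data at distance $s$ from the origin drives a hyperbolic flow for a time of order $1/\log(1/s)$. The proof in \cite{CJK25} requires a velocity approximation of Kiselev--\v{S}ver\'ak type \cite{KS14} and an induction over a sequence of bubbles. We need neither, because we follow only a particle on the $x_1$-axis, where the symmetrized kernel is positive. Positivity shows that the segment $[0,r]\times\{0\}$ is stretched by a factor that diverges as $r\to0$. On the other hand, our data grow like $x_2^\alpha$ away from this segment, so a H\"older bound and conservation of area keep the factor bounded. Combining stretching with conservation of area is a known way to create small scales; see for example \cite{D09}.

The argument uses only a lower bound on the data in the first quadrant. Hence examples can be added, and this gives nonexistence.

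\begin{corollary}[Nonexistence in $\calC^{0,\alpha}(\R^2)$]\label{nonexist}
For every $\e>0$ there is a compactly supported, odd-odd $\theta_0\in c^{0,\alpha}$ with $\|\theta_0\|_{\calC^{0,\alpha}}<\e$ for which \eqref{main_eq} has no $\calC^{0,\alpha}$ solution on any interval $[0,\delta]$.
\end{corollary}

\begin{remark}
Nonexistence of odd-odd solutions is \cite[Corollary 1.1]{CJK25}. The symmetry assumption on the solution was removed in \cite{IKKL26}.
\end{remark}

\subsubsection*{Notations}
Function spaces are over $\R^2$. We write $[f]_\beta$ for the H\"older seminorm and $\|f\|_{\calC^{0,\beta}}=\|f\|_{L^\infty}+[f]_\beta$. The space $c^{0,\beta}$ consists of the $f\in\calC^{0,\beta}$ for which
\[
m_f(\rho):=\sup_{0<|x-y|\le\rho}\frac{|f(x)-f(y)|}{|x-y|^\beta}\to0\quad\text{as }\rho\to0 .
\]
We set $\mu(s)=s(1+\log_+\frac1s)$, an increasing function, and $a\wedge b=\min\{a,b\}$. The positive constants $C$ and $c$ may change from line to line.

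\subsubsection*{Outline of the paper}
Section \ref{sec_pre} contains the rearrangement estimate and the facts about flows that we use. Theorem \ref{thm_main} is proved in Section \ref{sec_well}. Theorem \ref{thm_inf} and Corollary \ref{nonexist} are proved in Section \ref{sec_ill}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rearrangement and Lipschitz estimates}\label{sec_pre}

For $f\in L^1\cap L^\infty$, the field $K\star f$ is continuous and divergence free, and
\begin{equation}\label{basic}
\|K\star f\|_{L^\infty}\le C\|f\|_{L^1}^{\frac{1-\alpha}2}\|f\|_{L^\infty}^{\frac{1+\alpha}2},\qquad
c\|f\|_{\dot H^{\alpha-1}}=\|K\star f\|_{L^2}\le C\|f\|_{L^1\cap L^\infty}.
\end{equation}
The inequalities follow by splitting $K$ into its parts inside and outside a ball. The equality is Plancherel's theorem.

\begin{lemma}\label{key_lem}
Let $f\in L^1\cap\calC^{0,\beta}$, and let $\Psi$ be a measure-preserving homeomorphism of $\R^2$ with $\Psi-\id$ bounded. If $\alpha<\beta\le1$, then there is $C_0=C_0(\alpha,\beta)$ such that
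\begin{equation}\label{key_p}
\|K\star(f\circ\Psi^{-1}-f)\|_{L^p}\le C_0\|f\|_{\calC^{0,\beta}}\|\Psi-\id\|_{L^p},\qquad 1\le p\le\infty.
\end{equation}
If $\beta=\alpha$, then there is $C_1=C_1(\alpha)$ such that
\begin{equation}\label{key_log}
\|K\star(f\circ\Psi^{-1}-f)\|_{L^\infty}\le C_1\|f\|_{\calC^{0,\alpha}}\,\mu(\|\Psi-\id\|_{L^\infty}).
\end{equation}
\end{lemma}

\begin{proof}
Put $d(y)=|\Psi(y)-y|$ and $D=\|d\|_{L^\infty}$. For fixed $x$, the function $y\mapsto K(x-\Psi(y))-K(x-y)$ is locally integrable and is $O(|y|^{-2-\alpha})$ at infinity. Its integral over the ball $B_R$ equals $\int_{\Psi(B_R)}K(x-y)\,dy-\int_{B_R}K(x-y)\,dy$. This is $O(R^{-\alpha})$, because $B_{R-D}\subset\Psi(B_R)\subset B_{R+D}$. So its integral over $\R^2$ vanishes, and
\begin{equation}\label{cancel}
K\star(f\circ\Psi^{-1}-f)(x)=\intr\big(K(x-\Psi(y))-K(x-y)\big)\big(f(y)-f(x)\big)\,dy.
\end{equation}
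Let $\omega(s)=s^\beta\wedge1$ and $h(z)=\omega(|z|)|z|^{-2-\alpha}$, so that $|f(y)-f(x)|\le2\|f\|_{\calC^{0,\beta}}\,\omega(|x-y|)$. We claim that
\begin{equation}\label{kernel}
|K(a)-K(b)|\,\omega(|a|)\le C|a-b|\big(h(a)+h(b)\big),\qquad a,b\ne0.
\end{equation}
Let $s$ be the smaller and $S$ the larger of $|a|$ and $|b|$. Then $|K(a)-K(b)|\le C|a-b|s^{-1-\alpha}S^{-1}$. Indeed, this follows from the mean value theorem if $|a-b|\le S/2$, and from $|K(a)|+|K(b)|\le2s^{-1-\alpha}$ otherwise. Since $\omega(|a|)/S\le\omega(S)/S\le\omega(s)/s$, we get \eqref{kernel}.

Insert \eqref{kernel}, with $a=x-y$ and $b=x-\Psi(y)$, into \eqref{cancel}. After a change of variables in the second term,
\begin{equation}\label{pointwise}
|K\star(f\circ\Psi^{-1}-f)|\le C\|f\|_{\calC^{0,\beta}}\;h\star(d+d\circ\Psi^{-1}).
\end{equation}
If $\beta>\alpha$, then $h\in L^1$, and Young's inequality gives \eqref{key_p}.

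If $\beta=\alpha$, we use \eqref{kernel} only where $|x-y|>2D$, so that $|a|,|b|\ge D$. Elsewhere $|a|,|b|\le3D$, and we bound the two kernels separately. Thus \eqref{cancel} is at most
\[
C\|f\|_{\calC^{0,\alpha}}\Big(D\int_{|z|\ge D}h(z)\,dz+D^\alpha\int_{|z|\le3D}|K(z)|\,dz\Big)\le C\|f\|_{\calC^{0,\alpha}}\,\mu(D).\qedhere
\]
\end{proof}

Choosing $\Psi$ to be a translation gives the regularity of the velocity.

\begin{corollary}\label{cor_lip}
Let $f\in L^1\cap\calC^{0,\beta}$. If $\alpha<\beta\le1$, then $\Lip(K\star f)\le C_0\|f\|_{\calC^{0,\beta}}$. If $\beta=\alpha$, then $|K\star f(x)-K\star f(y)|\le C_1\|f\|_{\calC^{0,\alpha}}\,\mu(|x-y|)$.
\end{corollary}

We use the following textbook facts; see \cite[Chapter 8]{MB02} and \cite[Chapter 3]{BCD11}. Let $v$ be a bounded, continuous, divergence-free field on $[0,T]\times\R^2$ with $|v(t,x)-v(t,y)|\le L\mu(|x-y|)$. Then $\pa_tX_t=v(t,X_t)$, $X_0=\id$, has a unique solution. The maps $X_t$ are measure-preserving homeomorphisms, and $X_t^{\pm1}$ have a modulus of continuity depending only on $LT$. If $v$ is $L$-Lipschitz in $x$, then $\Lip(X_t^{\pm1})\le e^{Lt}$.

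Suppose that $v$ is $L$-Lipschitz and that $Y$ is the flow of a second such field $w$. Then $|\pa_t(X_t-Y_t)|\le L|X_t-Y_t|+|(v-w)(t,Y_t)|$. Since $Y_t$ preserves measure, Gr\"onwall's and Minkowski's inequalities give
\begin{equation}\label{flows}
\|X_t-Y_t\|_{L^p}\le e^{LT}\int_0^t\|(v-w)(s)\|_{L^p}\,ds .
\end{equation}

Finally, we check by the usual commutator argument \cite{DL89,CET94} that solutions are transported.

\begin{lemma}\label{lem_transport}
Let $\theta$ be a $\calC^{0,\alpha}$ solution. After modification on a null set of times, $u$ has a flow $X$ as above and $\theta(t)=\theta_0\circ X_t^{-1}$.
\end{lemma}

\begin{proof}
Let $\eta_\nu$ be a standard mollifier and $\theta^\nu=\eta_\nu\star\theta$. Then $\pa_t\theta^\nu=-\nabla\cdot\eta_\nu\star(u\theta)$ is bounded for each $\nu$, and $\|\theta^\nu-\theta\|_{L^\infty}=O(\nu^\alpha)$. So we may take $\theta\in\calC([0,T];L^\infty)$. By \eqref{basic}, $u\in\calC([0,T];L^\infty)$ as well, and hence $\theta^\nu$ is $\calC^1$. By Corollary \ref{cor_lip}, the flow exists. As $\nabla\cdot u=0$,
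\[
(\pa_t+u\cdot\nabla)\theta^\nu(x)=\intr\nabla\eta_\nu(x-y)\cdot\big(u(x)-u(y)\big)\big(\theta(y)-\theta(x)\big)\,dy=O\big(\nu^{\alpha-1}\mu(\nu)\big).
\]
Integrate along a trajectory and let $\nu\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Well-posedness in $\calC^{0,\beta}(\R^2)$}\label{sec_well}

This section proves Theorem \ref{thm_main}. Let $X,Y$ be measure-preserving homeomorphisms with $X-Y$ bounded. Applying \eqref{key_p} to $f=\theta_0\circ X^{-1}$ and $\Psi=Y\circ X^{-1}$ gives
\begin{equation}\label{two_maps}
\|K\star(\theta_0\circ X^{-1}-\theta_0\circ Y^{-1})\|_{L^p}\le C_0\|\theta_0\circ X^{-1}\|_{\calC^{0,\beta}}\|X-Y\|_{L^p}.
\end{equation}

\subsection{Existence}\label{sec_exist}
We may assume $\theta_0\neq0$. Set $L=2C_0\|\theta_0\|_{\calC^{0,\beta}}$ and $T=1/(4L)$, so that $e^{LT}\le2$. Let $\mathcal V$ be the set of divergence-free fields $v\in\calC([0,T];L^\infty)$ that are $L$-Lipschitz in $x$. It is complete in the supremum norm. For $v\in\mathcal V$ with flow $X$, define
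\[
\Gamma v(t)=K\star(\theta_0\circ X_t^{-1}).
\]
We have $\|\theta_0\circ X_t^{-1}\|_{\calC^{0,\beta}}\le2\|\theta_0\|_{\calC^{0,\beta}}$. So $\Gamma v$ is $L$-Lipschitz in $x$ by Corollary \ref{cor_lip}. It is bounded by \eqref{basic}, and it is continuous in $t$ by \eqref{two_maps} applied to $X_t$ and $X_s$. Thus $\Gamma$ maps $\mathcal V$ into itself. By \eqref{two_maps} and \eqref{flows} with $p=\infty$,
\[
\sup_{t\le T}\|\Gamma v-\Gamma w\|_{L^\infty}\le Le^{LT}T\sup_{t\le T}\|v-w\|_{L^\infty}\le\frac12\sup_{t\le T}\|v-w\|_{L^\infty}.
\]
Let $u$ be the fixed point, $X$ its flow, and $\theta(t)=\theta_0\circ X_t^{-1}$. Then $u=K\star\theta$. Differentiating $\intr\theta(t)\varphi\,dx=\intr\theta_0\,\varphi(X_t)\,dx$ for $\varphi\in\calC_c^\infty$ shows that $\theta$ solves \eqref{main_eq}.

\subsection{Uniqueness}\label{sec_uniq}
Let $\theta_1,\theta_2$ be as in (ii), with velocities $u_1,u_2$ and flows $X,Y$. Put $L=C_0N$ and $g=\theta_{1,0}-\theta_{2,0}$. By Lemma \ref{lem_transport},
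\begin{equation}\label{split}
(\theta_1-\theta_2)(t)=\big(\theta_{1,0}\circ X_t^{-1}-\theta_{1,0}\circ Y_t^{-1}\big)+g\circ Y_t^{-1}.
\end{equation}
Convolve with $K$ and use \eqref{two_maps} and \eqref{flows} to get
\[
\|(u_1-u_2)(t)\|_{L^p}\le Le^{LT}\int_0^t\|(u_1-u_2)(s)\|_{L^p}\,ds+\|K\star(g\circ Y_t^{-1})\|_{L^p}.
\]
For $p\in\{2,\infty\}$ all these norms are bounded in time by \eqref{basic}. Gr\"onwall's lemma yields
\begin{equation}\label{stab}
\sup_{t\le T}\|(u_1-u_2)(t)\|_{L^p}\le C\sup_{t\le T}\|K\star(g\circ Y_t^{-1})\|_{L^p},\qquad p\in\{2,\infty\}.
\end{equation}
Let $s=1-\alpha\in(0,1)$ and $\varphi\in\calC_c^\infty$. Since $Y_t$ is $e^{LT}$-Lipschitz and preserves measure,
\[
\|\varphi\circ Y_t\|_{\dot H^s}^2=c_s\iint\frac{|\varphi(Y_t(a))-\varphi(Y_t(b))|^2}{|a-b|^{2+2s}}\,da\,db\le e^{(2+2s)LT}\|\varphi\|_{\dot H^s}^2 .
\]
By duality, $\|g\circ Y_t^{-1}\|_{\dot H^{\alpha-1}}\le C\|g\|_{\dot H^{\alpha-1}}$. In view of \eqref{basic}, the case $p=2$ of \eqref{stab} now gives (ii). Taking $g=0$ gives uniqueness.

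\subsection{Stability in the little H\"older space}\label{sec_stab}
Let $X^{-1}$ and $Y^{-1}$ be $\Lambda$-Lipschitz. Evaluating at $Y(a)$ shows that $\|X^{-1}-Y^{-1}\|_{L^\infty}\le\Lambda\|X-Y\|_{L^\infty}$. Treating pairs of points at distance below and above $\rho$ separately, we find
\begin{equation}\label{little}
\|f\circ X^{-1}-f\circ Y^{-1}\|_{\calC^{0,\beta}}\le2\Lambda^\beta m_f(\Lambda\rho)+(1+2\rho^{-\beta})[f]_\beta\,\Lambda^\beta\|X-Y\|_{L^\infty}^\beta
\end{equation}
for every $\rho>0$. For fixed $f\in c^{0,\beta}$ and fixed $\Lambda$, the left side therefore tends to zero as $\|X-Y\|_{L^\infty}\to0$.

The flow of a solution satisfies $\|X_t-X_s\|_{L^\infty}\le C|t-s|$, and composition with a Lipschitz map preserves $c^{0,\beta}$. Hence $\theta\in\calC([0,T];c^{0,\beta})$ if $\theta_0\in c^{0,\beta}$. Since $\calC^{0,\beta}\subset c^{0,\gamma}$ for $\gamma<\beta$, the same reasoning gives continuity in $\calC^{0,\gamma}$ for general data. Continuity in $L^1$ follows by approximating $\theta_0$ in $L^1$ by functions in $\calC_c$. This completes (i) and the first part of (iii).

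Now let $\theta_0^n$ be as in (iii). Fix $N>\sup_{t\le T}\|\theta(t)\|_{\calC^{0,\beta}}$ and put $\tau=T\wedge(8C_0N)^{-1}$. For large $n$, Section \ref{sec_exist} gives $\theta^n$ on $[0,\tau]$ with $\calC^{0,\beta}$ norm at most $2N$. Apply Section \ref{sec_uniq} to $\theta$ and $\theta^n$, so that $g=\theta_0-\theta_0^n$. For $p=\infty$, the right side of \eqref{stab} tends to zero by \eqref{basic}. By \eqref{flows}, the flows converge uniformly on $[0,\tau]\times\R^2$. So both terms of \eqref{split} tend to zero in $\calC^{0,\beta}$, uniformly in $t$: the first by \eqref{little}, and the second because $\|g\circ Y_t^{-1}\|_{\calC^{0,\beta}}\le C\|g\|_{\calC^{0,\beta}}$. The hypotheses of (iii) hold again at time $\tau$, and finitely many such steps cover $[0,T]$. Theorem \ref{thm_main} is proved. \qed

\begin{remark}\label{rmk_cusp}
Let $\alpha<\beta<1$. Take $\theta_0$ compactly supported, smooth away from the origin, and equal to $|x|^\beta$ near it. By adding a bump we may assume that $K\star\theta_0(0)\ne0$. For small $t>0$, the point $z=X_t(0)$ is not the origin, so $\theta_0$ is smooth near $z$. But $\theta(t,z)=0$ and $\theta(t,x)\ge(|x-z|/2)^\beta$ near $z$. Hence $[\theta(t)-\theta_0]_\beta\ge2^{-\beta}$, and $\theta$ is not continuous at $t=0$ in the norm of $\calC^{0,\beta}$.
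\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strong ill-posedness in $\calC^{0,\alpha}(\R^2)$}\label{sec_ill}

\subsection{Setup of initial data}\label{sec_ini}
Let $Q=(0,\infty)^2$. For $\kappa>0$ and $\sigma\in(0,1)$, we consider data such that
\begin{equation}\label{data}
\theta_0\text{ is odd in $x_1$ and in $x_2$},\qquad\theta_0\ge0\text{ on }Q,\qquad\theta_0\ge\kappa(x_1\wedge x_2)^\alpha\text{ on }[\sigma,1]^2 .
\end{equation}
To construct such data, let $F(x)=\operatorname{dist}(x,\R^2\setminus(\sigma/2,2)^2)^\alpha$. Then $\|F\|_{\calC^{0,\alpha}}\le2$, and $F>\frac12(x_1\wedge x_2)^\alpha$ on $[\sigma,1]^2$. Mollify $F$ at a scale so small that this inequality persists and the support stays in $(0,3)^2$. Then multiply by $2\kappa$ and extend oddly. The resulting function $\theta_0^{\kappa,\sigma}$ satisfies \eqref{data} and
\begin{equation}\label{small}
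\theta_0^{\kappa,\sigma}\in\calC_c^\infty((-3,3)^2),\qquad\|\theta_0^{\kappa,\sigma}\|_{\calC^{0,\alpha}}\le16\kappa .
\end{equation}

\subsection{Velocity on the axis for odd-odd solutions}\label{sec_axis}
In the rest of the paper, $u_1,u_2$ denote the components of $u$.

\begin{lemma}\label{lem_axis}
Let $\theta$ be a $\calC^{0,\alpha}$ solution whose datum satisfies \eqref{data}. Then $\theta$ is odd-odd, its flow $X$ fixes the origin and preserves $Q$ and each half-axis, and for $R>0$,
\begin{equation}\label{axis}
\frac{u_1(t,R,0)}{R}\ge8\int_Q\frac{X_{t,1}(a)X_{t,2}(a)}{(R+|X_t(a)|)^{4+\alpha}}\,\theta_0(a)\,da .
\end{equation}
\end{lemma}

\begin{proof}
We first prove uniqueness of $\calC^{0,\alpha}$ solutions, by the method of \cite{IKKL26}. Let $X,Y$ be the flows of two solutions with the same datum, and let $D(t)=\|X_t-Y_t\|_{L^\infty}$. Corollary \ref{cor_lip} and \eqref{key_log} with $\Psi=Y_t\circ X_t^{-1}$ give $D(t)\le C\int_0^t\mu(D(s))\,ds$. Since $\int_0^1ds/\mu(s)=\infty$, Osgood's lemma gives $D=0$.

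The functions $-\theta(t,-x_1,x_2)$ and $-\theta(t,x_1,-x_2)$ solve the same Cauchy problem as $\theta$, so $\theta$ is odd-odd. Then $u_i$ is odd in $x_i$, which gives the claims about the flow. In particular, $\theta(t)\ge0$ on $Q$. By symmetry,
\[
u_1(t,R,0)=2\int_Qy_2\big(b_-^{-2-\alpha}-b_+^{-2-\alpha}\big)\theta(t,y)\,dy,\qquad b_\pm=|y\pm(R,0)| .
\]
On $Q$ we have $b_-\le b_+\le R+|y|$ and
\[
b_-^{-2-\alpha}-b_+^{-2-\alpha}\ge(b_+^2-b_-^2)\,b_+^{-4-\alpha}=4Ry_1b_+^{-4-\alpha}.
\]
The substitution $y=X_t(a)$ gives \eqref{axis}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm_inf} and Corollary \ref{nonexist}}\label{sec_pf}
Both results follow from the next statement.

\begin{proposition}\label{prop_main}
For all $\kappa,\delta,M>0$ there is $\sigma=\sigma(\kappa,\delta,M)\in(0,1)$ such that no datum satisfying \eqref{data} has a $\calC^{0,\alpha}$ solution on $[0,\delta]$ with $\sup_{t\le\delta}\|\theta(t)\|_{\calC^{0,\alpha}}\le M$.
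\end{proposition}

\begin{proof}
In this proof, $B,C,c,c_1$ depend only on $\alpha,\kappa,\delta,M$. Let $r\in(0,\frac12)$, to be chosen at the end. By Corollary \ref{cor_lip}, the inverse flow of any solution with the stated bound has a modulus of continuity depending only on $\alpha,\delta,M$. So there is $\ell=\ell(r,\alpha,\delta,M)>0$ such that
\begin{equation}\label{modulus}
|x-y|\le\ell\quad\Longrightarrow\quad|X_t^{-1}(x)-X_t^{-1}(y)|\le r,\qquad 0\le t\le\delta .
\end{equation}
Set $\sigma=\ell\wedge\frac r3$. Suppose that such a solution exists for a datum satisfying \eqref{data}, and write $X_t(r,0)=(R(t),0)$.

\medskip
\paragraph{\bf (Step 1: upper bound on $R$)}
Let $x\in(0,R(t))\times(0,\ell)$ and $a=X_t^{-1}(x)\in Q$. The point $(x_1,0)$ is the image of a point of $(0,r)\times\{0\}$, so $a\in(0,2r)^2$ by \eqref{modulus}. Since $\theta(t)$ vanishes on the axis, $\theta_0(a)=\theta(t,x)\le M\ell^\alpha$. By \eqref{data}, either $a_1\wedge a_2<\sigma\le\ell$ or $\kappa(a_1\wedge a_2)^\alpha\le M\ell^\alpha$. In both cases $a_1\wedge a_2\le B\ell$, where $B=1+(M/\kappa)^{1/\alpha}$. Thus $X_t^{-1}$ maps a rectangle of area $R(t)\ell$ into the set $\{a\in(0,2r)^2:a_1\wedge a_2\le B\ell\}$, whose area is at most $4Br\ell$. Therefore
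\begin{equation}\label{upper}
R(t)\le4Br,\qquad0\le t\le\delta .
\end{equation}

\medskip
\paragraph{\bf (Step 2: lower bound on $R$)}
Consider the annular sector
\[
S=\big\{a\in Q:\ r\le|a|\le\tfrac12,\ a_1\wedge a_2\ge\tfrac13|a|\big\}\subset[\sigma,1]^2,
\]
and let $a\in S$. Since $u(t,0)=0$, Corollary \ref{cor_lip} gives $|u(t,x)|\le C|a|\log\frac1{|a|}$ for $|x|\le2|a|$. Hence, for a small $c_1\le\delta\log2$,
\[
|X_t(a)-a|\le\frac{|a|}6\qquad\text{for }0\le t\le\frac{c_1}{\log(1/|a|)} .
\]
For these times, both coordinates of $X_t(a)$ are at least $|a|/6$, and $R(t)+|X_t(a)|\le(4B+2)|a|$ by \eqref{upper}. Also $\theta_0(a)\ge\kappa(|a|/3)^\alpha$. So the integrand in \eqref{axis}, with $R=R(t)$, is at least $c|a|^{-2}$ for these $(t,a)$. It is nonnegative for all others. As $R'(t)=u_1(t,R(t),0)$, integration in time yields
\[
\log(4B)\ge\log\frac{R(\delta)}r\ge c\int_S\frac{da}{|a|^2\log(1/|a|)}\ge c\log\frac{\log(1/r)}{\log2}.
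\]
Since $B$ and $c$ do not depend on $r$, this is false for a sufficiently small $r=r(\alpha,\kappa,\delta,M)$. That choice of $r$ determines $\ell$ and $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_inf}]
Take $\kappa=\e/17$, $\sigma=\sigma(\kappa,\delta,M)$, and $\theta_0=\theta_0^{\kappa,\sigma}$. Then $\|\theta_0\|_{\calC^{0,\alpha}}<\e$ by \eqref{small}. Let $[0,t^*)$ be the lifespan of the smooth solution. If $t^*<\delta$, we are done. If $t^*>\delta$, then $\theta$ is a $\calC^{0,\alpha}$ solution on $[0,\delta]$, and its norm exceeds $M$ by Proposition \ref{prop_main}. If $t^*=\delta$, replace $\theta_0$ by $\lambda\theta_0$ with $1<\lambda<17/16$. The new solution $\lambda\theta(\lambda t,x)$ blows up at time $\delta/\lambda<\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonexist}]
Let $\kappa_k=2^{-k}\e/17$ and $\sigma_k=\sigma(\kappa_k,1/k,k)$, and put $\theta_0=\sum_{k\ge1}\theta_0^{\kappa_k,\sigma_k}$. By \eqref{small}, the series converges in $\calC^{0,\alpha}$ to a compactly supported element of $c^{0,\alpha}$ of norm less than $\e$. All its terms are nonnegative on $Q$, so $\theta_0$ satisfies \eqref{data} with $(\kappa_k,\sigma_k)$ for every $k$. A $\calC^{0,\alpha}$ solution on $[0,\delta]$ would have norm at most $k$ on $[0,1/k]$ for large $k$, contrary to Proposition \ref{prop_main}.
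\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
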